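\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title[Surface group representations on Hilbert space]
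{Homotopy type of spaces of surface group representations on Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the path components and the homotopy groups of the space of
representations of a closed surface group in the unitary or general linear group
of a Hilbert space, with the norm topology. This space is weakly contractible for
every closed surface other than the projective plane. The same holds for limit
groups and for all subgroups of right-angled Artin groups, the case of the
infinite cyclic group being Kuiper's theorem. For orientable surfaces of genus at
least two we also treat representations in the Calkin algebra. Their path
components are classified by the Fredholm index, and their homotopy groups are
$K$-groups of the surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected surface and $G$ a topological group. A
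representation of $\pi_1\Sigma$ in $G$ defines a flat $G$-bundle, and a basic
problem, studied by Goldman in \cite{goldman}, is to decide whether two
representations with isomorphic topological bundles can be deformed into each
other. For orientable $\Sigma$ of genus $g\geq2$ the answer is affirmative when $G$
is compact and connected, by Atiyah and Bott \cite{atiyah-bott}, and when $G$ is
connected, complex and semisimple, by J.~Li \cite{li}. Ramras \cite{ramras}
determined the weak homotopy type of the union of the spaces
$\Hom(\pi_1\Sigma,\U(n))$. These results rest on gauge theory or algebraic
geometry in finite rank.

In this paper we solve the problem for the groups $\U(H)$ and $\GL(H)$ of unitary
and of invertible operators on a separable infinite-dimensional complex Hilbert
space $H$, with the \emph{norm} topology. Both groups are contractible by Kuiper's
theorem \cite{kuiper}, so there are no topological invariants. This settles the
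question for free groups, but a contraction of the group need not preserve the
surface relation. In genus $g\geq2$ we have found no answer in the literature, even
for path components. We prove the following (see Theorem \ref{thm:surfaces}).

\begin{theorem}\label{thm:intro1}
If $\Sigma$ is not the projective plane, then the spaces
$\Hom(\pi_1\Sigma,\U(H))$ and $\Hom(\pi_1\Sigma,\GL(H))$ are path-connected, and
all their homotopy groups vanish.
\end{theorem}

The representations in $\GL(H)$ are arbitrary; in particular they need not be
uniformly bounded. Earlier results on related spaces are discussed in Remark
\ref{rmk:earlier}.

Topological invariants appear when one works modulo compact operators, that is,
in the Calkin algebra $\cQ$. In this case they account for the whole weak homotopy
type (see Theorem \ref{thm:calkin}).

\begin{theorem}\label{thm:intro2}
Let $\Sigma$ be orientable of genus $g\geq2$, and let $G$ be $\U(\cQ)$ or
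$\GL(\cQ)$. Then $\Hom(\pi_1\Sigma,G)$ is weakly equivalent to the space
$\Map_*(\Sigma,BG)$ of based maps. Its path components correspond, through the
Fredholm index, to the elements of $H^1(\Sigma,\Z)$. For $i\geq1$, the $i$-th
homotopy group of each component is $\Z$ if $i$ is odd and $\Z^{2g}$ if $i$ is even.
\end{theorem}

The proofs go through a statement about arbitrary groups, which reduces the
topology of the whole space to the existence of a single path (see Theorem
\ref{thm:criterion}).

\begin{theorem}\label{thm:intro3}
Let $\Gamma$ be a countable group and let $G$ be $\U(H)$ or $\GL(H)$. Then
$\Hom(\Gamma,G)$ is weakly contractible if and only if it contains a path from the
trivial representation to the regular representation of infinite multiplicity.
\end{theorem}

Such a path exists for limit groups, free solvable groups and subgroups of
right-angled Artin groups (Corollary \ref{cor:examples}). To contract a family of
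representations, we first split off a summand of infinite multiplicity and then
tensor that summand with the given path. In the unitary case the result is
controlled by Fell's absorption principle. In the general case we introduce
weights, which create invariant vectors, and degenerate to the associated graded
representation.

Our method does not apply to von Neumann algebras other than $\cB(H)$, nor to the
torus in Theorem \ref{thm:intro2}. We also do not decide whether the spaces in
Theorem \ref{thm:intro1} are contractible rather than weakly contractible.

\section{Representation spaces and topological invariants}\label{sec:invariants}

Write $\cB(H)$ for the bounded operators, $\cK$ for the compact operators and
$\cQ=\cB(H)/\cK$. From now on the letter $G$ stands for either $\U$ or $\GL$, so that
we have groups $G(H)$ and $G(\cQ)$, always with the norm topology. For a countable
group $\Gamma$, spaces of homomorphisms carry the topology of pointwise
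convergence. A space is \emph{weakly contractible} if it is path-connected and
its homotopy groups vanish.

We use the following two theorems.

\begin{theorem}[Kuiper \cite{kuiper}]\label{thm:kuiper}
The groups $\U(H)$ and $\GL(H)$ are contractible.
\end{theorem}

\begin{theorem}[Voiculescu \cite{voiculescu}]\label{thm:voiculescu}
Let $A\subset\cB(H)$ be a separable unital $C^*$-algebra containing $\cK$. Let
$\theta$ be a unital representation of $A$ on a separable Hilbert space $H_\theta$,
vanishing on $\cK$. Then there is a unitary $W:H\oplus H_\theta\to H$ such that
$aW-W(a\oplus\theta(a))$ is compact for every $a\in A$.
\end{theorem}

Let $G_\cK$ be the kernel of $G(H)\to G(\cQ)$. The image of this map is the identity
component $G(\cQ)_0$, which consists of the elements of Fredholm index zero. The
map $G(H)\to G(\cQ)_0$ is a locally trivial principal $G_\cK$-bundle, by the
Bartle--Graves selection theorem and polar decomposition. The group $G_\cK$ is
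path-connected. By the theorem of Atiyah and J\"anich
\cite[Appendix]{atiyah}, $G(\cQ)$ has the weak homotopy type of $\Z\times B\U$, so
\begin{equation}\label{eq:piQ}
\pi_i(G(\cQ))=\Z\ \text{ for $i$ even},\qquad
\pi_i(G(\cQ))=0\ \text{ for $i$ odd}.
\end{equation}
Block sum with a fixed element is a weak equivalence of $G(\cQ)$, and block sum
makes $BG(\cQ)$ an $H$-space.

Suppose that $\Sigma$ is orientable of genus $g$, and let
$$R(a_1,b_1,\ldots,a_g,b_g)=[a_1,b_1]\cdots[a_g,b_g],\qquad
[a,b]=aba^{-1}b^{-1}.$$
The space $\cR=\Hom(\pi_1\Sigma,G(\cQ))$ is the fibre over $1$ of
$R:G(\cQ)^{2g}\to G(\cQ)$. Let $\cP$ be the homotopy fibre. Its points are the pairs
$(u,\gamma)$, with $u\in G(\cQ)^{2g}$ and $\gamma$ a path from $R(u)$ to $1$. The usual
cell decomposition of $\Sigma$ shows that $\cP$ is weakly equivalent to
$\Map_*(\Sigma,BG(\cQ))$. Taking $\gamma$ constant gives an inclusion
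\begin{equation}\label{eq:inclusion}
\cR\hookrightarrow\cP,
\end{equation}
which passes from a flat bundle to the underlying topological bundle. The indices
of the entries of $u$ define a class $c\in\Z^{2g}=H^1(\Sigma,\Z)$. We write
$\cR(c)\subset\cP(c)$ for the open and closed subsets with invariant $c$.

\section{Families of representations}

\subsection{Homotopy of families}

Fix a countable group $\Gamma$ and a non-empty compact metric space $Y$.

\begin{definition}
A \emph{family} is a continuous map $y\mapsto\rho_y$ from $Y$ to
$\Hom(\Gamma,G(H_\rho))$, where $H_\rho$ is a separable infinite-dimensional Hilbert
space. Two families are \emph{homotopic}, written $\rho\sim\rho'$, if they are
homotopic as maps after $H_\rho$ and $H_{\rho'}$ are identified by a unitary.
\end{definition}

The choice of unitary is irrelevant, since $\U(H)$ is path-connected. More
generally, by Theorem \ref{thm:kuiper}, conjugation by a continuous map $Y\to G(H)$
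does not change the homotopy class of a family. When $G=\U$, homotopies are
through unitary families.

Single representations are regarded as constant families. Let $\one$ be the
trivial representation on $\ell^2$, and put $\rho^\infty=\rho\otimes\one$. Direct sums
and Hilbert space tensor products of two families respect homotopy, hence so does
$\rho\mapsto\rho^\infty$. We shall use the evident unitary equivalences
$$\rho^\infty\cong\rho\oplus\rho^\infty\cong\rho^\infty\oplus\rho^\infty
\cong(\rho^\infty)^\infty.$$

\subsection{Subrepresentations}

The first result combines passage to the associated graded representation with
the Eilenberg swindle.

\begin{proposition}\label{prop:sub}
Let $G=\GL$, and let $\rho$ and $\sigma$ be families. Suppose that
$V_y:H_\sigma\to H_\rho$ is a norm-continuous family of operators, each bounded
below, with $\rho_y(g)V_y=V_y\sigma_y(g)$ for all $y$ and $g$. Then
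$\rho^\infty\sim\sigma^\infty\oplus\rho^\infty$.
\end{proposition}
\proof
Replacing $\rho$ by $\rho\oplus\rho$, we may assume that the range of every $V_y$ has
infinite codimension. The range projection $V_y(V_y^*V_y)^{-1}V_y^*$ is
norm-continuous. The orthogonal complements of the ranges therefore form a
locally trivial Hilbert bundle, which is trivial by Theorem \ref{thm:kuiper}. Thus
$V_y$ extends to a norm-continuous family of invertible operators
$H_\sigma\oplus H\to H_\rho$. After conjugating by it, $\rho$ is the value at $t=1$ of
$$\begin{pmatrix}\sigma&t\eta\\0&\tau\end{pmatrix},\qquad0\leq t\leq1,$$
for some family $\tau$ and some off-diagonal term $\eta$. These matrices define
representations for every $t$, so $\rho\sim\sigma\oplus\tau$. Hence
$\rho^\infty\sim\sigma^\infty\oplus\tau^\infty
\cong\sigma^\infty\oplus\sigma^\infty\oplus\tau^\infty
\sim\sigma^\infty\oplus\rho^\infty$.
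\endproof

\subsection{Asymptotic summands}

The next argument is a version with parameters of a standard one for
representations of $C^*$-algebras; compare \cite{dadarlat-eilers}.

\begin{proposition}\label{prop:asymptotic}
Let $\rho$ and $\sigma$ be families. For $k\geq1$, let
$V_k(y):H_{\sigma^\infty}\to H_\rho$ be isometries, norm-continuous in $y$, whose
ranges are mutually orthogonal for each $y$. Suppose that, for every $g\in\Gamma$,
\begin{equation}\label{eq:asymptotic}
\|\rho(g)V_k-V_k\sigma^\infty(g)\|\to0
\quad\text{and}\quad
\|V_k^*\rho(g)-\sigma^\infty(g)V_k^*\|\to0
\end{equation}
uniformly on $Y$, as $k\to\infty$. Then $\rho\sim\rho\oplus\sigma^\infty$. The homotopy can
be chosen to consist of unitary conjugates of $\rho$, except at its endpoint.
\end{proposition}
\proof
For $0\leq s\leq1$ put
$$V_{k+s}=\cos(\pi s/2)\,V_k+\sin(\pi s/2)\,V_{k+1}.$$
By orthogonality, this defines isometries $V_t$ for $t\in[1,\infty)$. They are
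norm-continuous in $(t,y)$ and satisfy \eqref{eq:asymptotic} as $t\to\infty$.

Choose isometries $S_1,S_2$ of $H_{\sigma^\infty}=H_\sigma\otimes\ell^2$, acting only on
the second factor, with $S_1S_1^*+S_2S_2^*=1$. They commute with $\sigma^\infty$. Define
$U_t:H_\rho\oplus H_{\sigma^\infty}\to H_\rho$ by
$$U_t(h,h')=(1-V_tV_t^*)h+V_t(S_1V_t^*h+S_2h').$$
This operator is unitary. By \eqref{eq:asymptotic},
$$\|\rho(g)U_t-U_t(\rho(g)\oplus\sigma^\infty(g))\|\to0$$
uniformly on $Y$. So $U_t^*\rho\,U_t$ extends to a homotopy parametrized by
$[1,\infty]$, with value $\rho\oplus\sigma^\infty$ at $\infty$. Its value at $t=1$ is
homotopic to $\rho$ through unitary conjugates, by Theorem \ref{thm:kuiper}.
\endproof

Voiculescu's theorem provides such isometries for a whole family at once, because
a compact family generates a separable algebra.

\begin{corollary}\label{cor:split}
For every family $\rho$ there is a family $\sigma$ such that
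$\rho\sim\rho\oplus\sigma^\infty$, by a homotopy as in Proposition
\ref{prop:asymptotic}. Moreover, $\sigma_y(g)=1$ whenever $\rho_y(g)-1$ is compact.
\end{corollary}
\proof
Let $A$ be the $C^*$-algebra generated by $\cK$ and all the $\rho_y(g)$. It is
separable and unital. Choose a unital representation $\theta$ of $A/\cK$ on a
separable infinite-dimensional space, and set $\sigma_y=\theta\circ\rho_y$. This is a
family, which is unitary if $\rho$ is.

Apply Theorem \ref{thm:voiculescu} to $\bigoplus_{k\geq1}\theta^\infty$, and let $V_k$
be the restriction of $W$ to the $k$-th summand. The restrictions of a compact
operator to mutually orthogonal subspaces tend to zero in norm. Hence
$\|aV_k-V_k\theta^\infty(a)\|\to0$ for every $a\in A$, and the convergence is uniform
on compact subsets of $A$. Taking $a=\rho_y(g)$ and $a=\rho_y(g)^*$ gives
\eqref{eq:asymptotic}.
\endproof

\section{The regular representation}

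Let $\lambda$ be the left regular representation of $\Gamma$ on $\ell^2(\Gamma)$, with
standard basis $(\delta_x)_{x\in\Gamma}$. We first study its tensor product with a
family, separately for $G=\U$ and for $G=\GL$.

\subsection{Unitary families}

For a unitary representation $\rho_y$, the unitary
$\delta_x\otimes h\mapsto\delta_x\otimes\rho_y(x)h$ intertwines $\lambda^\infty$ and
$\lambda\otimes\rho_y$. This is Fell's absorption principle. The intertwiner is
usually not norm-continuous in $y$, but the following consequence survives.

\begin{proposition}\label{prop:fell}
If $G=\U$, then $(\lambda\otimes\rho)^\infty\sim\lambda^\infty$ for every family $\rho$.
\end{proposition}
\proof
We prove that $\tau^\infty\sim\sigma^\infty$ whenever $\tau$ and $\sigma$ are unitary
families such that $\tau_y$ and $\sigma_y$ are unitarily equivalent for each $y$.

Exhaust $\Gamma$ by an increasing sequence of finite symmetric sets $F_k$, and fix
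$k$. Choose a finite open cover $O_1,\ldots,O_m$ of $Y$ and points $y_i\in O_i$ such
that
$$\|\tau_y(g)-\tau_{y_i}(g)\|\leq1/k,\qquad
\|\sigma_y(g)-\sigma_{y_i}(g)\|\leq1/k$$
for $y\in O_i$ and $g\in F_k$. Let $(\phi_i)$ be a subordinate partition of unity, and
let $u_i$ be a unitary intertwiner from $\sigma_{y_i}^\infty$ to $\tau_{y_i}^\infty$.
Then
$$V_k(y)h=\big(\phi_1(y)^{1/2}u_1h,\ldots,\phi_m(y)^{1/2}u_mh\big)$$
is an isometry into the sum of $m$ copies of $H_{\tau^\infty}$, norm-continuous in
$y$. For $g\in F_k$ it intertwines the actions of $g$ up to an error of norm at most
$2/k$. The same holds for its adjoint, since the representations are unitary and
$F_k$ is symmetric.

As $k$ varies, place these finite sums in mutually orthogonal summands of
$(\tau^\infty)^\infty\cong\tau^\infty$. Proposition \ref{prop:asymptotic} gives
$\tau^\infty\sim\tau^\infty\oplus\sigma^\infty$. By symmetry, also
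$\sigma^\infty\sim\tau^\infty\oplus\sigma^\infty$.
\endproof

\subsection{General families}

If $\rho_y$ is not uniformly bounded, Fell's intertwiner is unbounded. Instead we
deform $\lambda$ by conjugating it with the exponential of a length function.
Homotopies of this kind are used in work on the Baum--Connes conjecture; see
\cite{lafforgue}.

\begin{proposition}\label{prop:weights}
If $G=\GL$, then for every family $\rho$,
\begin{enumerate}
\item $\lambda^\infty\sim\lambda^\infty\oplus\rho^\infty$;
\item $(\lambda\otimes\rho)^\infty\sim(\lambda\otimes\rho)^\infty\oplus\one$.
\end{enumerate}
\end{proposition}
\proof
Choose generators $s_j$ of $\Gamma$ and positive weights $c_j$ with
$\sum_je^{-2c_j}<1/2$. Let $L_0(x)$ be the least total weight of a word in the
$s_j^{\pm1}$ representing $x$. Summing over all words shows that
$\sum_xe^{-2L_0(x)}<\infty$. Put
$$L(x)=L_0(x)+\log\,\sup_{y\in Y}\max\{\|\rho_y(x)\|,\|\rho_y(x^{-1})\|\}.$$
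The function $L$ is non-negative, symmetric and subadditive, and $L(1)=0$. In
particular $|L(gx)-L(x)|\leq L(g)$. It follows that
$$\lambda_t(g)\delta_x=e^{-t(L(gx)-L(x))}\,\delta_{gx},\qquad0\leq t\leq1,$$
is a norm-continuous path of representations by bounded operators, with
$\lambda_0=\lambda$. So it suffices to prove both statements for $\lambda_1$.

Define $V_y,V'_y:H_\rho\to\ell^2(\Gamma)\otimes H_\rho$ by
$$V_yh=\sum_{x\in\Gamma}e^{-L(x)}\delta_x\otimes\rho_y(x^{-1})h,\qquad
V'_yh=\sum_{x\in\Gamma}e^{-L(x)}\delta_x\otimes\rho_y(x)h.$$
In each series the terms have orthogonal ranges, and the term indexed by $x$ has
norm at most $e^{-L_0(x)}$. Thus both series converge in operator norm, uniformly
on $Y$, and $V_y,V'_y$ are norm-continuous. The term $x=1$ shows that they are bounded
below. A change of summation variable gives
$$(\lambda_1(g)\otimes1)V_y=V_y\rho_y(g),\qquad
(\lambda_1(g)\otimes\rho_y(g))V'_y=V'_y.$$
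Statements (1) and (2) follow from Proposition \ref{prop:sub}, applied to $V$ and to
$V'$ respectively.
\endproof

\subsection{A criterion for contractibility}

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a countable group and let $G$ be $\U$ or $\GL$. The following are
equivalent.
\begin{enumerate}
\item There is a path from $\one$ to $\lambda^\infty$ in $\Hom(\Gamma,G(H))$.
\item The space $\Hom(\Gamma,G(H))$ is path-connected.
\item Every continuous map from a compact metric space to $\Hom(\Gamma,G(H))$ is
homotopic to the constant map $\one$.
\end{enumerate}
In particular, they hold if and only if $\Hom(\Gamma,G(H))$ is weakly contractible.
\end{theorem}
\proof
Clearly (3) implies (2), and (2) implies (1). Assume (1). Tensoring the path with a
family $\tau$ gives
\begin{equation}\label{eq:tensor}
\tau^\infty\sim(\lambda\otimes\tau)^\infty.
\end{equation}
We claim that $\tau^\infty\sim\one$ for every $\tau$. If $G=\U$, this follows from
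\eqref{eq:tensor}, Proposition \ref{prop:fell} and (1). If $G=\GL$, the second part of
Proposition \ref{prop:weights} and \eqref{eq:tensor} give
$\tau^\infty\sim\tau^\infty\oplus\one$. Its first part and (1) give
$\tau^\infty\oplus\one\sim\one$. This proves the claim.

Now let $\rho$ be any family, and take $\sigma$ as in Corollary \ref{cor:split}. By the
claim, $\sigma^\infty\sim\one\sim\rho^\infty$. Therefore
$\rho\sim\rho\oplus\sigma^\infty\sim\rho\oplus\rho^\infty\cong\rho^\infty\sim\one$.
\endproof

\subsection{Deforming the regular representation}

\begin{definition}
A countable group is a \emph{Kuiper group} if $\lambda^\infty$ is joined to $\one$ by a
path of unitary representations.
\end{definition}

For such a group, Theorem \ref{thm:criterion} applies to both $\U(H)$ and $\GL(H)$.

Let $X$ be a countable simple graph. The right-angled Artin group $A_X$ is generated
by the vertices of $X$, subject to the relations that adjacent vertices commute.
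The second part of the next result uses Borel functional calculus, as Choi did for
free groups in \cite{choi}.

\begin{proposition}\label{prop:closure}
Let $\Lambda$ be a Kuiper group. Then the following are Kuiper groups:
\begin{enumerate}
\item every subgroup of $\Lambda$;
\item $A_X\rtimes\Lambda$, for every action of $\Lambda$ on a countable simple graph $X$;
\item $\langle\Lambda,t\mid[t,c]=1,\ c\in C\rangle$, for every subgroup
$C\subset\Lambda$.
\end{enumerate}
\end{proposition}
\proof
The regular representation of a group restricts to a multiple of the regular
representation of any subgroup. This proves (1).

For (2), let $\lambda$ be the regular representation of $A_X\rtimes\Lambda$. For a vertex
$v$ put $h_v=\arg\lambda(v)$, where the Borel function $\arg$ takes values in
$(-\pi,\pi]$. These are bounded self-adjoint operators. If $v$ and $v'$ are adjacent,
then $h_v$ and $h_{v'}$ commute. Also $\lambda(g)h_v\lambda(g)^{-1}=h_{g\cdot v}$ for
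$g\in\Lambda$. Hence
$$\rho_t(v)=e^{ith_v},\qquad\rho_t(g)=\lambda(g)\quad(g\in\Lambda)$$
defines a norm-continuous path of unitary representations with $\rho_1=\lambda$. The
representation $\rho_0$ factors through $\Lambda$, where it is a multiple of the regular
representation. So $\rho_0^\infty\sim\one$.

The group in (3) is the semidirect product of the free group on $\Lambda/C$ with
$\Lambda$, the coset $gC$ corresponding to $gtg^{-1}$. It is thus a case of (2).
\endproof

\begin{corollary}\label{cor:examples}
The spaces $\Hom(\Gamma,\U(H))$ and $\Hom(\Gamma,\GL(H))$ are weakly contractible if
$\Gamma$ is a subgroup of a right-angled Artin group, a limit group, or a finitely
generated free solvable group. The fundamental group of every closed hyperbolic
$3$-manifold has a subgroup of finite index with this property.
\end{corollary}
\proof
The trivial group is a Kuiper group, hence so is every subgroup of a group $A_X$.
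Every limit group embeds in a group obtained from a free group by finitely many
extensions as in Proposition \ref{prop:closure}(3), by Kharlampovich and Myasnikov
\cite{kharlampovich-myasnikov}. A free solvable group of rank $d$ embeds, by the
Magnus embedding, in the wreath product $\Z^d\wr\Lambda$, with $\Lambda$ free solvable of
smaller derived length. This wreath product is of the form $A_X\rtimes\Lambda$ with
$X$ complete, so induction applies. Finally, a closed hyperbolic $3$-manifold group
has a subgroup of finite index which embeds in a right-angled Artin group
\cite{agol,haglund-wise}.
\endproof

\begin{remark}
The conditions of Theorem \ref{thm:criterion} are restrictive. They force every
non-trivial finitely generated subgroup $\Lambda\subset\Gamma$ to surject onto $\Z$, by the
argument of Thurston's stability theorem \cite{thurston}. Indeed, let $\rho_t$ be a
path from $\one$ to $\lambda^\infty$, and let $t_0$ be the last time at which
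$\rho_t|_\Lambda$ is trivial. Take $t_k\downarrow t_0$ with $t_k>t_0$, and let
$\varepsilon_k>0$ be the maximum of $\|\rho_{t_k}(s)-1\|$ over a finite generating set
of $\Lambda$. Since $\varepsilon_k\to0$, the map
$g\mapsto((\rho_{t_k}(g)-1)/\varepsilon_k)_k$ is a non-zero homomorphism from $\Lambda$ to
the vector space of bounded sequences in $\cB(H)$ modulo null sequences.
\end{remark}

\section{Connected components and homotopy groups}

\subsection{Representations on Hilbert space}

\begin{theorem}\label{thm:surfaces}
Let $\Sigma$ be a closed connected surface other than the projective plane. Then
$\pi_1\Sigma$ is a Kuiper group. Consequently $\Hom(\pi_1\Sigma,\U(H))$ and
$\Hom(\pi_1\Sigma,\GL(H))$ are weakly contractible.
\end{theorem}
\proof
The groups of the sphere and of the torus are right-angled Artin groups. The group
of the orientable surface of genus two is the double $F*_CF$, where $F$ is free on
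$a,b$ and $C=\langle[a,b]\rangle$. By the normal form theorem for HNN extensions, this
double is the subgroup generated by $F$ and $tFt^{-1}$ in
$\langle F,t\mid[t,C]=1\rangle$. It is a Kuiper group by Proposition
\ref{prop:closure}. Every closed orientable surface of higher genus covers the one
of genus two, so its group is a Kuiper group as well.

Suppose now that $\Sigma$ is not orientable. Then
$$\pi_1\Sigma=\langle c_1,\ldots,c_k\mid c_1^2\cdots c_k^2=1\rangle,\qquad k\geq2,$$
and the orientation character $\epsilon$ sends each $c_i$ to $-1$. Its kernel is a
Kuiper group. Induction from a subgroup of finite index is norm-continuous, so
inducing a path for the kernel gives $\lambda^\infty\sim\one\oplus\epsilon^\infty$. It
remains to join $\epsilon\oplus\epsilon$ to the trivial representation in
$\Hom(\pi_1\Sigma,\SU(2))$.

The solutions of $x^2z^2=1$ in $\SU(2)^2$ include the three path-connected sets
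$$\{z=x^{-1}\},\qquad\{z=-x^{-1}\},\qquad\{x^2=z^2=-1\}\cong S^2\times S^2.$$
The third meets the other two, and their union contains all four pairs
$(\pm1,\pm1)$. So we can move the images of two consecutive generators from any pair
of central values to $(1,1)$, keeping the other generators fixed and central.
Repeating this gives the required path.
\endproof

The projective plane has to be excluded, because the trivial representation of
$\Z/2$ is isolated.

\subsection{Representations with compact defect}

From now on $\Sigma$ is orientable of genus $g\geq2$. Consider
$$\cE=\{\rho\in G(H)^{2g}\mid R(\rho)\in G_\cK\}.$$
Its points are the representations of the free group of rank $2g$ which satisfy the
surface relation modulo compact operators. This condition is preserved by
conjugation and by finite direct sums. Write $\sim_\cE$ for homotopy of families
within $\cE$, and $[Y,Z]$ for the set of free homotopy classes of maps $Y\to Z$.

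The following proof rotates one side of the surface against the other along a
separating curve, as in Goldman's twist flows \cite{goldman-flows}.

\begin{proposition}\label{prop:defect}
For every compact metric space $Y$, the map $R$ induces a bijection
$[Y,\cE]\to[Y,G_\cK]$.
\end{proposition}
\proof
Let $\rho$ be a family in $\cE$, and apply Corollary \ref{cor:split} to the free group.
The resulting family $\sigma$ satisfies the surface relation exactly, and the
homotopy from $\rho$ to $\rho\oplus\sigma^\infty$ stays in $\cE$. By Theorems
\ref{thm:surfaces} and \ref{thm:criterion}, $\sigma^\infty$ is homotopic to $\one$ through
representations of $\pi_1\Sigma$. Hence
\begin{equation}\label{eq:stable}
\rho\sim_\cE\rho\oplus\one.
\end{equation}

Write $R=vw^{-1}$, where
$$v=[a_1,b_1],\qquad w=[b_g,a_g]\cdots[b_2,a_2].$$
A point of $G(H)^{2g}$ is then a pair $(\alpha,\beta)$ of representations of the free
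groups on $a_1,b_1$ and on $a_2,\ldots,b_g$. It lies in $\cE$ if and only if
$\alpha(v)-\beta(w)$ is compact.

Let $\widehat H=\bigoplus_{n\in\Z}H$, and let $S$ be the shift $(Sh)_n=h_{n+1}$. For
$x\in G(H)$, let $\hat x$ act as $x$ on the summand $n=0$ and as $1$ on the others. Let
$D_x$ act as $x$ on the summands $n\geq1$ and as $1$ on the others. We have the
classical identity $[S,D_x]=\hat x$. Define representations $\alpha_x$ and $\beta_x$ on
$\widehat H$ by
$$\alpha_x(a_1)=\beta_x(b_2)=S,\qquad\alpha_x(b_1)=\beta_x(a_2)=D_x,$$
the remaining generators acting trivially. They depend continuously on $x$, and
$$\alpha_x(v)=\beta_x(w)=\hat x.$$

Given a family $\rho=(\alpha,\beta)$ in $\cE$, put $x=\alpha(v)$ and $z=\beta(w)$, and define
another family in $\cE$ by
$$\nu_\rho=(\alpha_z,\beta_x).$$
We claim that
\begin{equation}\label{eq:inverse}
\rho\oplus\nu_\rho\sim_\cE\one.
\end{equation}
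By \eqref{eq:stable} we may replace $\rho$ by $(\hat\alpha,\hat\beta)\cong\rho\oplus\one$. Let
$r_t$ be the rotation of $\widehat H\oplus\widehat H$ through the angle $t$, and consider
$$\big(\hat\alpha\oplus\alpha_z,\ r_t(\hat\beta\oplus\beta_x)r_t^{-1}\big),
\qquad0\leq t\leq\pi/2.$$
The first entry sends $v$ to $\hat x\oplus\hat z$, and the second sends $w$ to
$r_t(\hat z\oplus\hat x)r_t^{-1}$. Both operators equal $\hat x\oplus\hat x$ modulo compact
operators, because $\hat x-\hat z$ is compact and $r_t$ commutes with
$\hat x\oplus\hat x$. So this is a homotopy in $\cE$. It ends at
$$(\hat\alpha,\beta_x)\oplus(\alpha_z,\hat\beta),$$
and both summands satisfy the surface relation exactly. Theorems \ref{thm:surfaces}
and \ref{thm:criterion} now give \eqref{eq:inverse}.

Suppose that $R(\rho)$ and $R(\rho')$ are homotopic in $G_\cK$. The map
$(x,z)\mapsto(xz^{-1},z)$ identifies the space of pairs in $G(H)^2$ with compact
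difference with $G_\cK\times G(H)$. Since $G(H)$ is contractible, the pairs attached to
$\rho$ and $\rho'$ are homotopic in this space. Thus $\nu_\rho\sim_\cE\nu_{\rho'}$, and by
\eqref{eq:stable} and \eqref{eq:inverse},
$$\rho\sim_\cE\rho\oplus\nu_{\rho'}\oplus\rho'
\sim_\cE\rho\oplus\nu_\rho\oplus\rho'\sim_\cE\rho'.$$
This proves injectivity.

For surjectivity, let $x:Y\to G_\cK$ be continuous. Then
$R(\alpha_x,\beta_1)=\hat x$. Corollary \ref{cor:split}, applied to $\Gamma=\Z$, shows that
$x$ is homotopic within $G_\cK$ to $x\oplus1\cong\hat x$.
\endproof

\subsection{Representations in the Calkin algebra}

We need an elementary observation. Let $f:Z\to Z'$ induce bijections
$[Y,Z]\to[Y,Z']$ whenever $Y$ is a point or a sphere. Suppose that $Z'$ is
path-connected and \emph{simple}, meaning that $\pi_1(Z')$ acts trivially on all its
homotopy groups. Then $f$ is a weak equivalence. Indeed, $Z$ is path-connected, and
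$f$ is injective on homotopy groups because a freely null-homotopic sphere is
null-homotopic. It is surjective because free and based classes of spheres in $Z'$
coincide.

We return to the notation of Section \ref{sec:invariants}.

\begin{theorem}\label{thm:calkin}
Let $\Sigma$ be orientable of genus $g\geq2$, and let $G$ be $\U$ or $\GL$. Then the
inclusion \eqref{eq:inclusion} is a weak equivalence. For every
$c\in H^1(\Sigma,\Z)$ the space $\cR(c)$ is non-empty and path-connected, and for
$i\geq1$,
$$\pi_i(\cR(c))\cong
\begin{cases}\Z&\text{if $i$ is odd},\\ \Z^{2g}&\text{if $i$ is even}.\end{cases}$$
\end{theorem}
\proof
Consider first $c=0$. Let $\Phi$ be the space of pairs $(x,\gamma)$, where $x\in G(H)$ and
$\gamma$ is a path in $G(\cQ)$ from the image of $x$ to $1$. The projection
$\Phi\to G(H)$ is a fibration. Let $\cE'$ be its pullback along
$R:G(H)^{2g}\to G(H)$. Constant paths give the horizontal maps in the commutative
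square
$$\begin{array}{ccc}
\cE&\longrightarrow&\cE'\\
\downarrow&&\downarrow\\
G_\cK&\longrightarrow&\Phi.
\end{array}$$
The bottom map is a weak equivalence, since $G(H)\to G(\cQ)_0$ is a bundle with fibre
$G_\cK$. The right-hand map is one because $G(H)^{2g}$ and $G(H)$ are contractible. The
left-hand map is one by Proposition \ref{prop:defect} and the observation above,
since $G_\cK$ is a path-connected topological group. Hence $\cE\to\cE'$ is a weak
equivalence of path-connected spaces.

Now $\cE\to\cR(0)$ and $\cE'\to\cP(0)$ are both pullbacks of the principal bundle
$G(H)^{2g}\to G(\cQ)_0^{2g}$, whose fibre $G_\cK^{2g}$ is path-connected. Comparing their
homotopy sequences, we see that $\cR(0)\to\cP(0)$ is a weak equivalence of
path-connected spaces. These spaces are simple, since $\Map_*(\Sigma,BG(\cQ))$ is an
$H$-space.

For general $c$, choose a unitary $s\in\cQ$ of index one. Regard $c$ as a homomorphism
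$\pi_1\Sigma\to\Z$, and define $e_c\in\cR(c)$ by $e_c(\xi)=s^{c(\xi)}$. Since $s\oplus s^{-1}$
is joined to $1$ by a path of unitaries, $e_c\oplus e_{-c}$ is joined in $\cR$ to the
trivial representation.

Every compact family $\rho$ in $\cR$ is homotopic in $\cR$ to $\rho\oplus\one$. To see this,
apply Theorem \ref{thm:voiculescu} to the preimage in $\cB(H)$ of the separable
$C^*$-algebra generated by the family. It shows that $\rho$ is conjugate, by a single
unitary of Hilbert spaces, to the sum of $\rho$ and the image of a family in
$\Hom(\pi_1\Sigma,G(H))$. The latter family is homotopic to $\one$ by Theorems
\ref{thm:surfaces} and \ref{thm:criterion}.

It follows that the maps
$$\cR(c)\to\cR(0),\quad\rho\mapsto\rho\oplus e_{-c},
\qquad\text{and}\qquad
\cR(0)\to\cR(c),\quad\rho\mapsto\rho\oplus e_c,$$
induce mutually inverse bijections on $[Y,-]$. Since $\cR(0)$ is path-connected and
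simple, the first is a weak equivalence. It extends to the map $\cP(c)\to\cP(0)$ given
by $(u,\gamma)\mapsto(u\oplus e_{-c},\gamma\oplus1)$. This is also a weak equivalence,
because block sum with a fixed element is a weak equivalence of $G(\cQ)$. Therefore
$\cR(c)\to\cP(c)$ is a weak equivalence.

Finally, $R$ induces zero on the homotopy groups based at the identity, since it is
a product of commutators. The homotopy sequence of $\cP(0)$ and \eqref{eq:piQ} give
the stated groups.
\endproof

\begin{remark}\label{rmk:earlier}\mbox{}
\begin{enumerate}
\item In finite rank, $\Hom(\pi_1\Sigma,\U(n))$ has two components for non-orientable
aspherical $\Sigma$; see \cite{ho-liu,ramras}. For orientable $\Sigma$ of positive
genus, Ramras \cite{ramras} identifies the union of these spaces, up to weak
equivalence, with the component of the constant map in $\Map_*(\Sigma,B\U)$. His
proof uses Yang--Mills theory. Theorems \ref{thm:surfaces} and \ref{thm:calkin} are
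the corresponding statements for operators. They use no gauge theory, and they
cover non-unitary representations.

\item Hadwin and Liu \cite{hadwin-liu} prove that the closure of the unitary orbit
of a representation of a separable $C^*$-algebra on $H$ is path-connected. Such paths
do not change the kernel of the representation, whereas ours must. Path-connectedness
of $\Hom(\Gamma,\U(H))$ for a right-angled Artin group $\Gamma$ follows directly from
functional calculus; compare \cite{choi}. That argument does not give the result
for subgroups, whose representations need not extend. It does not apply to families
either, because $\arg$ is discontinuous.

\item For a Kuiper group, a path from $\one$ to a faithful representation of the full
group $C^*$-algebra embeds the augmentation ideal in $C_0((0,1],\cB(H))$. This is close
to the notion of connectivity of Dadarlat and Pennig \cite{dadarlat-pennig}, which
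Gabe \cite{gabe} characterized for exact $C^*$-algebras by embeddability into a cone.
The full $C^*$-algebra of a surface group of genus at least two is not exact.

\item Extension theory, initiated by Brown, Douglas and Fillmore \cite{bdf}, studies
unitary representations in $\cQ$ up to conjugacy, after adding representations which
lift to $H$. Theorem \ref{thm:calkin} concerns norm homotopy instead. It requires no
stabilization, and it applies to families and to $\GL(\cQ)$.
\end{enumerate}
\end{remark}

\end{document}
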